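# A short proof of Scanlon's theorem on analytic relations on an orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scanlon classified the irreducible analytic subvarieties of a polydisc that contain a dense set of tuples from an orbit converging to an attracting fixed point. We deduce both cases of this theorem, in both directions, from one elementary lemma on power series. The proof uses no Mann property, no Noetherianity of Tate algebras, no dimension theory and no induction on subvarieties. It works over every complete non-archimedean field. We also supply conditions that are missing from the "if" half of the original statement.

## 1. Introduction

### Setting

Let $K$ be a field of any characteristic, complete for a nontrivial non-archimedean absolute value. Put $v=-\log|\cdot|$ and $\mathbb N=\{0,1,2,\dots\}$. Fix $0<r\le 1$ and let $D=\{x\in\overline K:|x|\le r\}$.

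An *analytic function* on $D^n$ is a series $G=\sum g_Ix^I$ over $K$ with $|g_I|r^{|I|}\to0$, where $|I|$ is the total degree. Its norm is $\|G\|=\max|g_I|r^{|I|}$. Topological terms refer to the analytic Zariski topology, whose closed sets are the common zero sets of analytic functions. A nonempty set is *irreducible* if it is not a finite union of proper relatively closed subsets. A dense subset of an irreducible set is irreducible.

Let
$$f(x)=\lambda x^M+\sum_{i>M}f_ix^i,\qquad \lambda\ne0,\quad M\ge1,$$
be an analytic self-map of the closed unit disc, so that its coefficients have absolute value at most $1$. If $M=1$, assume $|\lambda|<1$. Fix $a\in K$ with $0<|a|<\min(r,|\lambda|)$, and put
$$a_t=f^t(a),\qquad \mathcal O=\{a_t:t\in\mathbb N\},$$
where $f^t$ is the $t$-th iterate. Since $|f(x)|=|\lambda||x|^M$ for $|x|<|\lambda|$, the $a_t$ are nonzero and distinct, and they tend to $0$.

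**Iterational varieties.** A subset of $D^n$ is *iterational* if it is defined by equations of the forms $x_i=a_m$ and $x_j=f^\ell(x_k)$, with $m,\ell\in\mathbb N$. It is an *iterational graph* if, after permuting coordinates, it is given by
$$x_j=\phi_j(x_1,\dots,x_d)\qquad(d<j\le n),$$
where each $\phi_j$ is a constant $a_m$ or an iterate $f^\ell(x_k)$ with $k\le d$.

**Deformed tori.** For a subgroup $\Lambda\subset\mathbb Z^n$, put
$$T_\Lambda=\{z\in\mathbb G_m^n: z^u=1\text{ for all }u\in\Lambda\}.$$
The subtori of $\mathbb G_m^n$ are the groups $T_\Lambda$ with $\Lambda=W^\perp$ for some $W\subset\mathbb Z^n$. Call a subtorus *positive* if one can take $W\subset\mathbb N^n$.

Suppose $M=1$ and $r\le|\lambda|$. The classical Koenigs map $h=\lim\lambda^{-k}f^k$ is an analytic self-map of $D$ with $h\circ f=\lambda h$ and $|h(a)|=|a|$. It is an automorphism if $r<|\lambda|$. These facts are proved in §5.1. We apply $h$ to tuples coordinatewise. A closed set $X\subset D^n$ is a *deformed torus* if
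$$h(X)=\overline{\xi T}\cap D^n$$
for a subtorus $T$ and a point $\xi\in h(\mathcal O)^n$. The bar denotes algebraic Zariski closure in affine space. (It is implicit in [S], where $D^n$ itself counts as a deformed torus.)

**Theorem.** *Let $X\subset D^n$ be closed and irreducible.*

**(A)** *Let $M=1$ and $r\le|\lambda|$. If $X\cap\mathcal O^n$ is dense in $X$, then $X$ is a deformed torus with $T$ positive. The converse holds whenever $h$ is an automorphism of $D$.*

**(B)** *Let $M\ge2$. The following are equivalent:*

1. *$X\cap\mathcal O^n$ is dense in $X$;*
2. *$X$ is an iterational graph;*
3. *$X$ is iterational and meets $\mathcal O^n$.*

For discretely valued $K$ this is the main theorem of Scanlon [S], who in case (A) takes $r=|\lambda|$ and takes $h$ to be an automorphism. The conditions "$T$ positive" and "meets $\mathcal O^n$" do not appear in [S]. They strengthen the "only if" half. Without them the "if" half is false:

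* For $f=\lambda x$, the annulus $x_1x_2=a^2$ is an irreducible deformed torus. Its only point in $\mathcal O^2$ is $(a,a)$.
* For $f=\lambda x^2$ with $|\lambda|<1$, the equation $x_1=f(x_1)$ defines the iterational variety $\{0\}$, which misses $\mathcal O$.

### Previous work and what is new

The only earlier proof I know is Scanlon's. It has three main steps.

1. Only finitely many monomials of a power series can be dominant. This is proved by induction from the Noetherianity of the Tate algebra over the valuation ring. It requires a discrete valuation, a hypothesis which, according to [S], "appears to be essential".
2. At a zero of the series, two dominant monomials have equal size. The resulting equations are solved, giving a special variety that contains $X$. For $M\ge2$ this step quotes the Mann property of finitely generated multiplicative groups [DG] and applies it to $M^{\mathbb Z}$ through a second induction.
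3. A third induction, using coordinate projections and a comparison of dimensions, passes from containment to equality.

We keep Scanlon's idea of comparing dominant monomials. The new step is to **reduce the series modulo all binomial relations on the points before making the comparison**. A tie between dominant monomials is then a contradiction, so there is no equation to solve, and we obtain the closure of the points exactly. This removes the Mann property and all of step 3. Step 1 becomes a few lines that need no discreteness. The same lemma also proves the converse density statements.

The individual tools are classical. We use Dickson's lemma [D], and the rewriting of monomials modulo a lattice that is standard for toric ideals [St, Ch. 4]. Vanishing theorems for power series along special sequences go back to Mahler [M]. Corvaja and Zannier [CZ] proved a related theorem for $S$-unit points using the Subspace Theorem. Neither of these last two results is used here.

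## 2. The lemma

**Lemma.** *Let $P\subset D^n\cap(K^\times)^n$ contain a point $\xi$ with all $|\xi_i|<r$. Let*
$$\Lambda=\{u\in\mathbb Z^n: x^u\text{ is constant on }P\}.$$
*Suppose that*

$(*)$ *$P$ is not covered by finitely many level sets $\{|x^u|=c\}$ with $u\in\mathbb Z^n\setminus\Lambda$.*

*Then the closure of $P$ in $D^n$ is $Y=\overline{\xi T_\Lambda}\cap D^n$.*

*Proof.* The set $Y$ is closed and contains $P$. We must show that an analytic function $G$ vanishing on $P$ vanishes on $Y$.

Expand $G$ in the monomials $m_I=x^I/\xi^I$. If $I\equiv J \pmod\Lambda$, then $m_I=m_J$ on $\xi T_\Lambda$, and hence on $Y$. Since $\|m_I\|\to\infty$, each congruence class in $\mathbb N^n$ has a representative whose monomial has least norm. Fix these representatives, replace each monomial of $G$ by that of its representative, and collect terms. No replacement increases the norm, so the result is an analytic function
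$$H=\sum_{I\in E}c_Ix^I\qquad(c_I\ne0).$$
It agrees with $G$ on $Y$, and its exponents are pairwise incongruent modulo $\Lambda$. We show that $H=0$.

Suppose $E\neq\varnothing$. The set $E$ has finitely many minimal elements for the coordinatewise order. (This is Dickson's lemma: every infinite sequence in $\mathbb N^n$ has a subsequence that is nondecreasing in each coordinate.) Let $\delta>0$ be the least norm of the corresponding terms of $H$. The set $F=\{I\in E:\|c_Ix^I\|\ge\delta\}$ is finite. Given $J\in E\setminus F$, choose a minimal $I\in E$ with $I\le J$. For every $p\in P$,
$$\frac{|c_Jp^J|}{|c_Ip^I|}\le\frac{|c_J|}{|c_I|}\,r^{|J|-|I|}=\frac{\|c_Jx^J\|}{\|c_Ix^I\|}<1 .$$
So the largest terms of $H(p)$ have exponents in $F$. As $H(p)=0$, the ultrametric inequality shows that there are at least two largest terms. Thus every $p\in P$ satisfies one of the finitely many equations
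$$|p^{I-J}|=|c_J/c_I|\qquad(I,J\in F,\ I\ne J).$$
Here $I-J\notin\Lambda$, which contradicts $(*)$. ∎

## 3. The attracting case

Apply $h$ and replace $a$ by $h(a)$. This reduces (A) to the case $f(x)=\lambda x$, $h(x)=x$. (The reduction is immediate when $h$ is an automorphism, as in [S]. Otherwise one needs $h(X)$ to be closed, which is checked in §5.1.) For $t\in\mathbb N^n$ write $\lambda^t=(\lambda^{t_1},\dots,\lambda^{t_n})$.

Suppose that $P=X\cap\mathcal O^n=\{a\lambda^t:t\in S\}$ is dense in $X$. Then $P$ is irreducible. Fix $\xi=a\lambda^s\in P$, and let $\Lambda$ be as in the Lemma. At $x=a\lambda^t$ we have
$$x^u=\xi^u\lambda^{u\cdot(t-s)}.$$
Hence $\Lambda=(S-s)^\perp$, and on $P$ the value of $|x^u|$ determines the value of $x^u$. Each nonempty level set of $|x^u|$ in $P$ is therefore cut out by a binomial. It is closed in $P$, and it is proper if $u\notin\Lambda$. Irreducibility gives $(*)$, and the Lemma gives
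$$X=\overline{\xi T_\Lambda}\cap D^n.$$

To see that $T_\Lambda$ is positive, apply $(*)$ to the coordinate functions. This yields $t'\in S$ with $t'_i>s_i$ for every coordinate $i$ that is nonconstant on $S$. Put $w=t'-s$ and $N=\max_i s_i$. The set $W=\{w\}\cup(S-s+Nw)$ lies in $\mathbb N^n$, and $W^\perp=\Lambda$.

Conversely, let $X=\overline{\xi T_\Lambda}\cap D^n$, where $\xi\in\mathcal O^n$ and $\Lambda=W^\perp$ with $W\subset\mathbb N^n$. We may take $W=\{w_1,\dots,w_e\}$ finite. The points
$$x=\xi\lambda^{k_1w_1+\dots+k_ew_e}\qquad(k\in\mathbb N^e)$$
lie in $X\cap\mathcal O^n$ and satisfy $x^u=\xi^u\lambda^{\sum_j k_j(u\cdot w_j)}$. This is constant exactly when $u\in\Lambda$. For $u\notin\Lambda$, fixing $|x^u|$ confines $k$ to an affine hyperplane. Finitely many hyperplanes do not cover $\mathbb N^e$, so by the Lemma these points are dense in $X$. ∎

## 4. The superattracting case

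Let $M\ge2$, so that $v(a_{t+1})\ge2v(a_t)$. Call $(a_{t_1},\dots,a_{t_d})$ *$N$-separated* if $t_i\ge N$ for all $i$ and $|t_i-t_j|\ge N$ for all $i\ne j$.

**Claim.** *A subset of $\mathcal O^d$ that contains an $N$-separated point for every $N$ is dense in $D^d$.*

Indeed, fix $u\in\mathbb Z^d\setminus\{0\}$. For an $N$-separated point $x$, let $t_k$ be the largest $t_i$ with $u_i\ne0$. Then
$$|v(x^u)|\ \ge\ \Bigl(1-2^{-N}\sum_i|u_i|\Bigr)\,v(a_{t_k})\ \longrightarrow\ \infty\qquad(N\to\infty),$$
where the bars denote real absolute values. So $\Lambda=0$ and $(*)$ holds, and the Lemma proves the Claim.

**(2)⇒(1).** By the Claim, $\mathcal O^d$ is dense in $D^d$. An iterational graph is isomorphic to $D^d$ by projection, and its points over $\mathcal O^d$ lie in $\mathcal O^n$.

**(1)⇒(2).** The set $P=X\cap\mathcal O^n$ is irreducible. Write its points as $(a_{t_1},\dots,a_{t_n})$ and regard the $t_i$ as functions on $P$. Group the nonconstant $t_i$ into classes, two being equivalent if their difference is constant. Choose a smallest member of each class, and renumber so that these are $t_1,\dots,t_d$.

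Every other $t_j$ is a constant or equals $t_k+\ell$ with $k\le d$ and $\ell\in\mathbb N$. So $P$ lies in an iterational graph $Y$ over the first $d$ coordinates.

For indices $i,j\le d$ and $m\in\mathbb N$, the conditions $t_i=m$ and $t_i=t_j+m$ (with $i\ne j$) define proper subsets of $P$. These subsets are closed in $P$, being given by $x_i=a_m$ and $x_i=f^m(x_j)$. The finitely many with $m<N$ cannot cover $P$, so the projection of $P$ to $D^d$ contains an $N$-separated point. By the Claim, $P$ is dense in $Y$. Hence $X=Y$. ∎

Clearly (2) implies (3). The implication (3)⇒(2) only puts a system of equations into normal form, and is proved in §5.2.

*Remark.* For $r=1$, the proof of (1)⇒(2) applies unchanged to any $a\in K$ in the unit disc whose orbit is infinite and tends to $0$. In the Lemma, take for $\xi$ an $N$-separated point with $N$ large. If the orbit is finite, (1) forces $X$ to be a point of $\mathcal O^n$. This gives the version stated in the abstract of [S].

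## 5. Normal forms

### 5.1. The Koenigs map

Let $M=1$ and $r\le|\lambda|$. Write $f(x)=\lambda x(1+g(x))$. If $\|\psi\|\le|\lambda|$, then $\|g\circ\psi\|\le\|\psi\|/|\lambda|\le1$, and so $\|f\circ\psi\|\le|\lambda|\,\|\psi\|$. It follows that $\|g\circ f^k\|\le|\lambda|^{k-1}r$ for all $k\ge0$. Therefore
$$h=\lim_{k\to\infty}\lambda^{-k}f^k=x\prod_{k\ge0}(1+g\circ f^k)$$
converges. It satisfies
$$h\circ f=\lambda h,\qquad h'(0)=1,\qquad |h(a)|=|a|,\qquad \|h-x\|\le r^2/|\lambda|\le r.$$

If $r<|\lambda|$, then $h-x$ has Lipschitz constant at most $r/|\lambda|<1$ on $D$, so $h$ is injective. Its analytic inverse is the fixed point of the contraction $\psi\mapsto x-(h-x)\circ\psi$ of the ball $\|\psi\|\le r$.

If $r=|\lambda|$, then $h$ need not be injective: for $f=\lambda x+x^2$ we have $h(-\lambda)=h(0)$. The reduction in §3 still works for the first assertion of (A). Rescale $D$ to the unit disc. Then $h$ has integral coefficients and linear coefficient $1$, so its reduction is a polynomial of some degree $e\ge1$. By Weierstrass division [BGR, §5.2.1], every analytic function is congruent modulo $h(x)-y$ to a polynomial in $x$ of degree less than $e$, with coefficients analytic in the other variables. Applying this in each coordinate shows that $h:D^n\to D^n$ is finite. It is therefore a closed map, by lying over. So $h(X)$ is closed and irreducible, and $h(X\cap\mathcal O^n)$ is dense in it, as required.

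### 5.2. Iterational equations: (3)⇒(2)

Let $X$ be irreducible and iterational, and let $(a_{s_1},\dots,a_{s_n})\in X$. Each defining equation $x_i=a_m$ has $m=s_i$, and each defining equation $x_j=f^\ell(x_k)$ has $\ell=s_j-s_k$.

Join $j$ to $k$ whenever an equation of the second kind occurs, and consider the connected components. In a component involving an equation of the first kind, put $\phi_j=a_{s_j}$. In any other component, choose a base index $k$ with $s_k$ least, and put $\phi_j=f^{s_j-s_k}(x_k)$. The equations $x_j=\phi_j$ define an iterational graph $Y\subset X$.

Let $N=\max s_i$. Within each component, the functions $f^{N-s_j}(x_j)$ coincide on $X$. So for each $j$ that is not a base index, the nonzero function
$$R_j=f^{N-s_j}(x_j)-f^{N-s_j}(\phi_j)$$
vanishes on $X$. Expanding in powers of $x_j-\phi_j$, write $R_j=(x_j-\phi_j)^eQ_j$, where $Q_j$ is analytic and remains nonzero after the substitution $x_j=\phi_j$. Since $Q_j$ involves only $x_j$ and at most one base variable, it does not vanish identically on $Y$, and hence not on $X$. Irreducibility forces $x_j=\phi_j$ on $X$. Thus $X=Y$. ∎

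## References

[BGR] S. Bosch, U. Güntzer and R. Remmert, *Non-Archimedean Analysis*, Grundlehren der mathematischen Wissenschaften 261, Springer, 1984.

[CZ] P. Corvaja and U. Zannier, *$S$-unit points on analytic hypersurfaces*, Ann. Sci. École Norm. Sup. (4) 38 (2005), 76–92.

[D] L. E. Dickson, *Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors*, Amer. J. Math. 35 (1913), 413–422.

[DG] L. van den Dries and A. Günaydın, *The fields of real and complex numbers with a small multiplicative group*, Proc. London Math. Soc. (3) 93 (2006), 43–81.

[M] K. Mahler, *Über das Verschwinden von Potenzreihen mehrerer Veränderlichen in speziellen Punktfolgen*, Math. Ann. 103 (1930), 573–587.

[S] T. Scanlon, *Analytic relations on a dynamical orbit*, arXiv:0807.4162 (2008).

[St] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, University Lecture Series 8, American Mathematical Society, 1996.
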